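\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{setspace}
\usepackage{enumitem}
\setlist[enumerate]{topsep=0.4em, itemsep=0.2em, parsep=0em}

\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Tight Combinatorial Algorithm for Robust Matroid Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The best possible approximation factor for Robust Matroid Center is $3$, unless $\mathsf{P}=\mathsf{NP}$, but so far it has only been attained through linear programming.
The strongest known combinatorial algorithm, by Anegg, Vargas Koch, and Zenklusen, is a $5$-approximation.
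We close this gap with a deterministic, strongly polynomial $3$-approximation that only adds, subtracts, and compares numbers.
The same method gives a combinatorial $2$-approximation for Robust $k$-Center, which is tight as well.
Our main ingredient is a short list of greedy partitions of the metric space.
The list is computed without looking at the matroid, and it contains a suitable partition for every possible set of outliers.
\end{abstract}

\section{Introduction}

In robust clustering, a solution may leave part of the data unclustered, so that a few outliers cannot dictate its cost.
For center problems, this freedom has opened a gap between LP-based and combinatorial methods.
Without outliers, $k$-Center has simple $2$-approximations~\cite{G85,HS86}, and no smaller factor is possible unless $\mathsf{P}=\mathsf{NP}$~\cite{HN79}.
With outliers, the factor $2$ is reached by LP rounding~\cite{CGK16,HPST19}, or by a sampling algorithm that needs a number of trials exponential in $k$~\cite{DYW19}.
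Among efficient combinatorial algorithms, the greedy $3$-approximation of Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN01} has remained the best one; see~\cite{BDG26} for a recent account.

We study the more general setting in which the centers must be independent in a matroid.
For a metric space $(X,d)$, we write $B(u,r)$ for the set of points at distance at most $r$ from $u\in X$, and $B(U,r)$ for the union of these balls over $u\in U$.
For a vector $c\in\mathbb{R}^X$ and $U\subseteq X$, we let $c(U)\coloneqq\sum_{u\in U}c(u)$.

\begin{definition}[Robust Matroid Center]
An instance consists of a finite metric space $(X,d)$, weights $w\colon X\to\mathbb{R}_{\geq 0}$, a matroid $M=(X,\mathcal{I})$ given by an independence oracle, and a requirement $m\in\mathbb{R}_{\geq 0}$.
A \emph{solution of radius $r$} is a set $C\in\mathcal{I}$ with $w(B(C,r))\geq m$.
The task is to find a solution of smallest radius.\footnote{We assume that some solution exists. Robust $k$-Center is the special case $\mathcal{I}=\{C\subseteq X\colon |C|\leq k\}$.}
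\end{definition}

Chen, Li, Liang, and Wang~\cite{CLLW16} gave a combinatorial $7$-approximation for this problem.
Harris, Pensyl, Srinivasan, and Trinh~\cite{HPST19} and Chakrabarty and Negahbani~\cite{CN19} then obtained $3$-approximations with linear programming and the Ellipsoid Method.
By a hardness result in~\cite{HS86}, this factor is optimal unless $\mathsf{P}=\mathsf{NP}$.
Closest to our work, Anegg, Vargas Koch, and Zenklusen~\cite{AVZ23} found a combinatorial $5$-approximation, which selects greedily in a Rado matroid derived from $M$.
To the best of our knowledge, no better combinatorial guarantee was known.

Both $3$-approximations build on the partitioning procedure of Hochbaum and Shmoys~\cite{HS86}.
Given the optimal radius $r$, it repeatedly picks an unclustered point, the \emph{pivot}, and forms a cluster from all unclustered points within distance $2r$ of it.
A center within distance $r$ of a pivot covers the whole cluster with radius $3r$.
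The difficulty is that a pivot may be an outlier of the optimal solution while its cluster consists mostly of points that this solution covers.
It may then be impossible to afford a center near the pivot.
In~\cite{HPST19,CN19}, a fractional solution indicates which points are safe pivots, and this is where linear programming enters.

\paragraph{Our contribution.}
We show that good pivots can be found without any fractional solution, and even without knowing the matroid.
This leads to combinatorial algorithms with optimal approximation factors.

\begin{theorem}\label{thm:3approx}
There is a combinatorial $3$-approximation algorithm for Robust Matroid Center.
It is deterministic and strongly polynomial, and it only adds, subtracts, and compares weights and distances.
\end{theorem}

\begin{theorem}\label{thm:2approx}
There is a combinatorial $2$-approximation algorithm for Robust $k$-Center with the same properties.
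\end{theorem}

Think of each pivot as collecting the weight of its cluster.
The set $O$ of points covered by an optimal solution gains weight when a pivot in $O$ collects an outlier, and it loses weight when an outlier collects a point of $O$.
Any partition in which $O$ suffers no net loss yields a $3$-approximation.
As $O$ is unknown, we partition the space many times and make the points take turns.
A pivot incurs a debt to each point it collects, and a point can only become a pivot if it owes nothing to the unclustered points.
Debts stay bounded, and hence so does the total net loss of $O$.
To cancel this loss, we guess one point and use it as the first pivot of every partition.
For the right guess, $O$ starts each partition with a gain, and $|X|$ such gains are enough.

We use several ideas from earlier work.
The step from a suitable partition to a solution is the one of~\cite{HPST19,CN19}, and we phrase it with Rado matroids following~\cite{AVZ23}.
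Recording an error term as a bounded flow is reminiscent of the submodular minimization algorithm of Iwata, Fleischer, and Fujishige~\cite{IFF01}.
What is new is the choice of the pivots and its analysis.

Let $n\coloneqq|X|$.
For each guess of the radius, our algorithm computes $n^2$ partitions in total time $O(n^4)$ and runs the greedy algorithm on one Rado matroid per partition.
It is therefore slower than the single greedy pass of~\cite{AVZ23}.
In Section~\ref{sec:fewer} we reduce the number of partitions to $n$, either by choosing pivots at random or, deterministically, with the help of Gaussian elimination.
We also show that $n$ is the smallest possible length of a list with the property we use.

\section{Algorithm}\label{sec:algorithm}

Fix an instance of Robust Matroid Center and let $\rho\coloneqq\rank(M)$.
We may assume $\rho\geq 1$.
As usual, we work with a guess $r$ for the optimal radius.

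\begin{theorem}\label{thm:fromRToThreeR}
There is a deterministic algorithm that, given $r\in\mathbb{R}_{\geq 0}$, either returns a solution of radius $3r$ or correctly reports that no solution of radius $r$ exists.
It makes $O(n^3\rho^2)$ calls to the independence oracle and $O(n^4\rho)$ further elementary operations, and it only adds, subtracts, and compares weights and distances.
All numbers it computes have polynomial encoding length if the input is rational.
\end{theorem}

Theorem~\ref{thm:3approx} follows by binary search, as in~\cite{AVZ23}.
Indeed, the optimal radius is one of the distinct distances $0=r_1<\dots<r_q$ between points of $X$, and the algorithm succeeds for $r_q$.
With $O(\log n)$ calls we find an index $i$ such that it succeeds for $r_i$ and, if $i>1$, fails for $r_{i-1}$.
The optimal radius is then at least $r_i$, and we have a solution of radius $3r_i$.

From now on, $r$ is fixed.
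We start with notation for the partitioning procedure and its intermediate states.

\begin{definition}[Pivot sequence]
A \emph{pivot sequence} is a sequence $\sigma=(t_1,\dots,t_j)$ of points, called \emph{pivots}, with pairwise distances larger than $2r$.
We set
\[
T_\sigma\coloneqq\{t_1,\dots,t_j\},\qquad
U_\sigma\coloneqq X\setminus B(T_\sigma,2r),\qquad
P_{t_i}\coloneqq B(t_i,2r)\setminus B(\{t_1,\dots,t_{i-1}\},2r),
\]
and call $P_{t_i}$ the \emph{cluster} of $t_i$.
The sequence is \emph{complete} if $U_\sigma=\emptyset$.
Its \emph{load vector} $c_\sigma\in\mathbb{R}_{\geq 0}^X$ is given by
\[
c_\sigma(v)\coloneqq
\begin{cases}
w(P_v) & \text{if } v\in T_\sigma,\\
w(v) & \text{if } v\in U_\sigma,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{definition}

The clusters together with $U_\sigma$ partition $X$, so $c_\sigma(X)=w(X)$.
The empty sequence has load vector $w$.
For $t\in U_\sigma$, we write $\sigma t$ for the pivot sequence obtained by appending $t$ to $\sigma$.
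This step moves the load of all points in the new cluster $P_t=B(t,2r)\cap U_\sigma$ to $t$.

Our algorithm has two phases.
The first one ignores $M$ and $m$ and computes a list of the following kind.

\begin{definition}[Universal list]
A complete pivot sequence $\sigma$ is \emph{good} for $O\subseteq X$ if $c_\sigma(O)\geq w(O)$.
A list of complete pivot sequences is \emph{universal} if, for every $O\subseteq X$, it contains a sequence that is good for $O$.
\end{definition}

The first phase is stated as Algorithm~\ref{alg:list}.
It works on the directed graph with vertex set $X$ and arcs
\[
A\coloneqq\{(u,v)\in X\times X\colon u\neq v,\ d(u,v)\leq 2r\},
\]
in which every arc comes with its reverse.
Each arc $(u,v)$ carries a number $b(u,v)\geq 0$, the \emph{debt} of $u$ to $v$.
Given the set $U$ of unclustered points, we call $t\in U$ \emph{free} if $b(t,v)=0$ for all $(t,v)\in A$ with $v\in U$.
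If no point of $U$ is free, then each of them has an arc of positive debt to another point of $U$.
These arcs contain a directed cycle, possibly of length two, along which debts can be canceled.
All choices left open in the algorithm can be made arbitrarily.

\begin{algorithm}[ht]
\DontPrintSemicolon
\setstretch{1.15}
\caption{Computing a universal list}
\label{alg:list}
$\mathcal{L}\leftarrow$ empty list\;
\ForEach{$s\in X$}{
  $b(u,v)\leftarrow w(v)$ for all $(u,v)\in A$\;
  \For{$i\leftarrow 1$ \KwTo $n$}{
    $\sigma\leftarrow(s)$, \ $U\leftarrow X\setminus B(s,2r)$ \tcp*{the first pivot incurs no debt}
    \While{$U\neq\emptyset$}{
      \eIf{some $t\in U$ is free}{
        $b(t,v)\leftarrow w(v)$ for all $(t,v)\in A$ with $v\in U$ \tcp*{pivot step}
        $\sigma\leftarrow\sigma t$, \ $U\leftarrow U\setminus B(t,2r)$\;
      }{
        find a directed cycle $Q$ on points of $U$ whose arcs have positive debt\;
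        subtract the smallest debt on $Q$ from all debts on $Q$ \tcp*{cancellation}
      }
    }
    add $\sigma$ to $\mathcal{L}$\;
  }
}
\Return $\mathcal{L}$\;
\end{algorithm}

We call an iteration of the loop over $i$ a \emph{round}.
Note that debts carry over from one round to the next and are reset only when $s$ changes.

The second phase turns pivot sequences into centers.
For a complete pivot sequence $\sigma$, call a set $J\subseteq T_\sigma$ independent if there are $C\in\mathcal{I}$ and a bijection $\phi\colon J\to C$ with $\phi(t)\in B(t,r)$ for all $t\in J$.
We say that $C$ \emph{represents} $J$.
These independent sets form a matroid $M_\sigma$ on $T_\sigma$, the \emph{Rado matroid} induced by $M$ and the balls $B(t,r)$; see~\cite[Section~11.2]{O11}.
For every $\sigma\in\mathcal{L}$, we use the greedy algorithm to find an independent set $J_\sigma$ of $M_\sigma$ maximizing $c_\sigma(J_\sigma)$, together with a set $C_\sigma\in\mathcal{I}$ that represents it (see Appendix~\ref{sec:greedyRado}).
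If $c_\sigma(J_\sigma)\geq m$ for some $\sigma\in\mathcal{L}$, we return $C_\sigma$.
Otherwise, we report that there is no solution of radius $r$.

\section{Analysis}\label{sec:analysis}

Theorem~\ref{thm:fromRToThreeR} rests on three statements.
The first describes the second phase, and the other two describe Algorithm~\ref{alg:list}.

\begin{lemma}\label{lem:select}
For every complete pivot sequence $\sigma$ and every $F\in\mathcal{I}$,
\[
w(B(C_\sigma,3r))\geq c_\sigma(J_\sigma)\geq c_\sigma(B(F,r)).
\]
\end{lemma}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:list} can be implemented with $O(n^4)$ elementary operations.
\end{lemma}

\begin{lemma}\label{lem:universal}
The list $\mathcal{L}$ returned by Algorithm~\ref{alg:list} is universal.
\end{lemma}

Let us first deduce the theorem.
By Lemma~\ref{lem:select}, any returned set is a solution of radius $3r$.
Suppose that a solution $F$ of radius $r$ exists, and let $O\coloneqq B(F,r)$.
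By Lemma~\ref{lem:universal}, some $\sigma\in\mathcal{L}$ is good for $O$.
For this sequence, Lemma~\ref{lem:select} gives
\[
c_\sigma(J_\sigma)\geq c_\sigma(O)\geq w(O)\geq m,
\]
so the algorithm does return a set.
The running time follows from Lemma~\ref{lem:time}, together with Lemma~\ref{lem:greedyRado} in the appendix applied to each of the $n^2$ sequences.
Finally, each debt is an integer combination of weights, and the updates in Algorithm~\ref{alg:list} preserve
\begin{equation}\label{eq:invariant}
0\leq b(u,v)\leq w(v)\qquad\forall (u,v)\in A.
\end{equation}
Hence, for rational input, all debts have polynomial encoding length.
So do all loads, which are sums of weights.
It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Every $t\in J_\sigma$ is within distance $r$ of a point in $C_\sigma$, and therefore $P_t\subseteq B(t,2r)\subseteq B(C_\sigma,3r)$.
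As the clusters are disjoint, this proves the first inequality.

For the second one, let $J\coloneqq T_\sigma\cap B(F,r)$ and choose $\phi(t)\in F\cap B(t,r)$ for each $t\in J$.
Pivots are more than $2r$ apart, so $\phi$ is injective.
Its image is a subset of $F$ and thus lies in $\mathcal{I}$.
Hence $J$ is independent in $M_\sigma$, and $c_\sigma(J_\sigma)\geq c_\sigma(J)$.
Because $\sigma$ is complete, $c_\sigma$ vanishes outside $T_\sigma$, and so $c_\sigma(J)=c_\sigma(B(F,r))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Fix $s$ and consider its $n$ rounds.
They contain at most $n^2$ pivot steps.
At most $n^2$ debts are positive initially.
In each round, at most $n$ further debts become positive, because a point joins only one cluster.
Every cancellation turns some positive debt into zero, so there are at most $2n^2$ cancellations.

To find a free point or a cycle, each $u\in U$ keeps a pointer into its list of outgoing arcs, which is reset at the start of a round.
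The pointer skips arcs that have zero debt or whose head is not in $U$.
As long as $u\in U$, the debts of $u$ do not increase and $U$ only shrinks.
Thus a skipped arc need not be inspected again, and the pointers move $O(n^2)$ times per round.
Starting anywhere in $U$ and following the pointers, within $n$ steps we either close a cycle of positive debts or reach a point whose list is exhausted, and this point is free.
(Canceling a cycle found in this way is harmless even if a free point exists elsewhere: neither the above count nor the proof of Lemma~\ref{lem:universal} depends on when cancellations are made.)
Apart from pointer moves, each iteration of the while-loop therefore takes $O(n)$ operations.
This gives $O(n^3)$ operations for each $s$.
\end{proof}

We now turn to the heart of the analysis.
For any $O\subseteq X$, appending a pivot $t\in U_\sigma$ changes the load of $O$ by
\begin{equation}\label{eq:step}
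c_{\sigma t}(O)-c_\sigma(O)=
\begin{cases}
\phantom{-}w(P_t\setminus O) & \text{if } t\in O,\\
-w(P_t\cap O) & \text{if } t\notin O.
\end{cases}
\end{equation}
For $v\in O$, define the \emph{gain} of $v$ and the total gain by
\begin{equation}\label{eq:gain}
g(v)\coloneqq w(B(v,2r)\setminus O)
\qquad\text{and}\qquad
\Gamma\coloneqq\sum_{v\in O}g(v).
\end{equation}
By~\eqref{eq:step}, the sequence consisting of a single pivot $s\in O$ satisfies
\begin{equation}\label{eq:firstPivot}
c_{(s)}(O)=w(O)+g(s).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:universal}]
Let $O\subseteq X$.
Every complete sequence is good for the empty set, so assume $O\neq\emptyset$.
Choose $s\in O$ with maximum gain, so that $\Gamma\leq n\cdot g(s)$.
Let $\sigma_1,\dots,\sigma_n$ be the sequences computed in the rounds with first pivot $s$.
During these rounds, we track the potential
\[
\Psi\coloneqq\sum_{\substack{(v,u)\in A\\ v\in O,\ u\notin O}}\bigl(w(v)-b(u,v)+b(v,u)\bigr).
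\]
By~\eqref{eq:invariant}, we always have $\Psi\geq 0$.
Before the first round, the term of $(v,u)$ equals $w(v)-w(v)+w(u)=w(u)$, and hence $\Psi=\Gamma$.
Up to a constant, $\Psi$ is the total debt on arcs leaving $O$ minus the total debt on arcs entering $O$.
We check how it is affected by the two kinds of steps.

\medskip
\noindent\emph{Cancellation.}
A directed cycle enters $O$ as often as it leaves $O$, and all its debts decrease by the same amount.
Thus $\Psi$ does not change.

\medskip
\noindent\emph{Pivot step.}
As the new pivot $t$ is free, the debt $b(t,v)$ increases from $0$ to $w(v)$ for each $v\in P_t\setminus\{t\}$, and no other debt changes.
If $t\in O$, then $\Psi$ increases by $w(P_t\setminus O)$.
If $t\notin O$, then $\Psi$ decreases by $w(P_t\cap O)$.
By~\eqref{eq:step}, in both cases $\Psi$ changes by exactly the same amount as $c_\sigma(O)$.

\medskip
In round $i$, the pivot steps lead from the sequence $(s)$ to $\sigma_i$.
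Using~\eqref{eq:firstPivot}, this round changes $\Psi$ by
\[
c_{\sigma_i}(O)-c_{(s)}(O)=c_{\sigma_i}(O)-w(O)-g(s).
\]
After the last round, we therefore have
\[
0\leq\Psi=\Gamma-n\cdot g(s)+\sum_{i=1}^n\bigl(c_{\sigma_i}(O)-w(O)\bigr)\leq\sum_{i=1}^n\bigl(c_{\sigma_i}(O)-w(O)\bigr).
\]
At least one term of the last sum is nonnegative, and the corresponding sequence is good for $O$.
\end{proof}

Since the first phase does not depend on the constraint, other problems only require a different second phase.

\begin{proof}[Proof of Theorem~\ref{thm:2approx}]
For each $\sigma\in\mathcal{L}$, let $C_\sigma$ consist of the $k$ pivots of largest load, or of all pivots if there are fewer than $k$.
As the centers are now the pivots themselves, $w(B(C_\sigma,2r))\geq c_\sigma(C_\sigma)$.
Suppose that $F$ is a solution of radius $r$, and let $\sigma\in\mathcal{L}$ be good for $O\coloneqq B(F,r)$.
A ball of radius $r$ contains at most one pivot, so $|T_\sigma\cap O|\leq k$.
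Hence $c_\sigma(C_\sigma)\geq c_\sigma(O)\geq w(O)\geq m$, and $C_\sigma$ is a solution of radius $2r$.
Binary search over $r$ completes the proof.
\end{proof}

More generally, replace $\mathcal{I}$ by any family $\mathcal{F}\subseteq 2^X$ of feasible center sets.
Every $C\subseteq X$ satisfies $w(B(C,3r))\geq c_\sigma(B(C,r))$ for complete $\sigma$, by the first part of the proof of Lemma~\ref{lem:select}.
Thus we obtain a $3$-approximation whenever we can maximize $c_\sigma(B(C,r))$ over $C\in\mathcal{F}$.
For down-closed $\mathcal{F}$, this is the auxiliary problem of Chakrabarty and Negahbani~\cite{CN19}, so their reduction can be carried out without the Ellipsoid Method.
For example, under a knapsack constraint with unit weights $w$, it is a knapsack problem with profits at most $n$, and dynamic programming yields a combinatorial $3$-approximation for Robust Knapsack Center.

\section{Using fewer partitions}\label{sec:fewer}

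The matroid is accessed only in the second phase, once per sequence, which makes short lists desirable.
We now determine how short they can be.

\begin{theorem}\label{thm:fewer}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item\label{item:random}
In time $O(n^3)$, one can sample $n$ complete pivot sequences such that, for each fixed $O\subseteq X$, one of them is good for $O$ with probability at least $1-1/e$.
\item\label{item:deterministic}
A universal list of at most $n$ sequences can be computed deterministically in strongly polynomial time, using Gaussian elimination.
\item\label{item:lower}
For every $n$, there is an instance on $n$ points in which each universal list has at least $n$ sequences.
\end{enumerate}
\end{theorem}

Either of the first two parts can replace Algorithm~\ref{alg:list}, which lowers the number of oracle calls per radius to $O(n^2\rho^2)$.
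With~\ref{item:random}, the only possible error is to wrongly report that no solution of radius $r$ exists, and repetition makes this unlikely.

Both parts use pivots drawn proportionally to their weight.
Random pivots are familiar from the correlation clustering algorithm of Ailon, Charikar, and Newman~\cite{ACN08}, and Veldt~\cite{V22} used the weighted version for Vertex Cover.
Like their analyses, the next lemma rests on a symmetry between neighboring points.
For an incomplete pivot sequence $\sigma$, let $p_\sigma$ be the distribution on $U_\sigma$ with $p_\sigma(t)\coloneqq w(t)/w(U_\sigma)$, or the uniform distribution if $w(U_\sigma)=0$.

\begin{lemma}\label{lem:martingale}
Every incomplete pivot sequence $\sigma$ satisfies $\sum_{t\in U_\sigma}p_\sigma(t)\,c_{\sigma t}=c_\sigma$.
\end{lemma}

\begin{proof}
If $w(U_\sigma)=0$, then $c_{\sigma t}=c_\sigma$ for all $t\in U_\sigma$.
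Assume $w(U_\sigma)>0$.
Loads outside $U_\sigma$ do not change, so consider $v\in U_\sigma$ and let $N\coloneqq(B(v,2r)\cap U_\sigma)\setminus\{v\}$.
The load of $v$ increases by $w(N)$ if $t=v$, decreases by $w(v)$ if $t\in N$, and stays the same otherwise.
Its expected change is
\[
\frac{w(v)}{w(U_\sigma)}\,w(N)-\frac{w(N)}{w(U_\sigma)}\,w(v)=0.\qedhere
\]
\end{proof}

The \emph{random completion} of a pivot sequence $\sigma$ is obtained by repeatedly appending a pivot drawn from the distribution of the current sequence, until no point is unclustered.
This takes time $O(n^2)$.
By Lemma~\ref{lem:martingale} and induction, its expected load vector is $c_\sigma$.
In particular, if a solution of radius $r$ exists, then Lemma~\ref{lem:select} shows that a single random completion of the empty sequence already gives centers that cover weight at least $m$ in expectation with radius $3r$.\footnote{For unit weights and $z\coloneqq n-m\in\mathbb{Z}$, this yields a very simple algorithm. If $O$ is the set covered by a solution of radius $r$, then $n-c_\sigma(O)$ is a nonnegative integer of expectation at most $z$. By Markov's inequality, $c_\sigma(O)\geq m$ holds with probability at least $1/(z+1)$. For Robust $k$-Center, it thus suffices to cluster around uniformly random pivots, keep the $k$ largest clusters, and repeat $z+1$ times, to obtain radius $2r$ with probability at least $1-1/e$.}
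However, the probability of being good for $O$ can be arbitrarily small, as for two points at distance at most $2r$ of which only the much lighter one lies in $O$.
Fixing the first pivot resolves this as well.

\begin{proof}[Proof of Theorem~\ref{thm:fewer}]
\ref{item:random}
Independently for each $s\in X$, let $\sigma_s$ be a random completion of $(s)$.
Fix $O\neq\emptyset$, let $g$ and $\Gamma$ be as in~\eqref{eq:gain}, and set $Y_s\coloneqq c_{\sigma_s}(O)-w(O)$ for $s\in O$.
By~\eqref{eq:firstPivot}, we have $\E[Y_s]=g(s)$.
By~\eqref{eq:step}, only pivots $t\in O$ increase the load of $O$, each by at most $g(t)$, so $Y_s\leq\Gamma$.
If $\Gamma=0$, then $Y_s\leq 0$ and $\E[Y_s]=0$, so $\sigma_s$ is good for $O$ with probability one.
Otherwise, $g(s)=\E[Y_s]\leq\Gamma\cdot\Pr[Y_s\geq 0]$, and the probability that no sequence is good for $O$ is at most
\[
\prod_{s\in O}\Bigl(1-\frac{g(s)}{\Gamma}\Bigr)\leq\exp\Bigl(-\sum_{s\in O}\frac{g(s)}{\Gamma}\Bigr)=\frac{1}{e}.
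\]

\medskip
\noindent\ref{item:deterministic}
We follow the distribution of the random process while keeping its support small, an approach to derandomization used by Buchbinder and Feldman~\cite{BF18}.
Assume $w(X)>0$, since otherwise any complete sequence is good for all sets.
We maintain a set $\mathcal{S}$ of pivot sequences with linearly independent load vectors, so $|\mathcal{S}|\leq n$, and coefficients $\lambda_\sigma>0$ with
\begin{equation}\label{eq:convex}
\sum_{\sigma\in\mathcal{S}}\lambda_\sigma c_\sigma=w.
\end{equation}
Initially, $\mathcal{S}$ contains only the empty sequence, with coefficient $1$.
In one stage, we replace each incomplete $\sigma\in\mathcal{S}$ by all $\sigma t$ with $p_\sigma(t)>0$, giving $\sigma t$ the coefficient $\lambda_\sigma p_\sigma(t)$.
By Lemma~\ref{lem:martingale}, this preserves~\eqref{eq:convex}, and it leaves at most $n^2$ sequences.

We then restore linear independence as in the proof of Carath\'eodory's theorem.
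Insert the sequences, with their coefficients, one at a time into an initially empty set.
If an insertion makes the load vectors dependent, the dependency is unique up to scaling, and we find it by Gaussian elimination.
Add a multiple of it to the coefficients so that all of them stay nonnegative and some become zero, and discard the sequences with coefficient zero.
The remaining vectors are independent, and their weighted sum is unchanged.

Each stage extends every incomplete sequence, so after at most $n$ stages all sequences in $\mathcal{S}$ are complete.
Summing the coordinates in~\eqref{eq:convex} gives $\sum_\sigma\lambda_\sigma=1$.
Hence, for every $O\subseteq X$, the number $w(O)$ is a weighted average of the numbers $c_\sigma(O)$, and $\mathcal{S}$ is universal.

The number of arithmetic operations is polynomial in $n$, and it remains to bound encoding lengths for rational input.
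The entries of load vectors are sums of weights.
At the start of a stage, the coefficients are the unique solution to~\eqref{eq:convex}, so by Cramer's rule their length is bounded by a fixed polynomial in the input size.
Consequently, the products $\lambda_\sigma p_\sigma(t)$ and all partial weighted sums of the inserted vectors have polynomial length.
After each insertion and reduction, the coefficients are the unique solution to a linear system with such a partial sum as its right-hand side, so they have polynomial length too.
Gaussian elimination itself is strongly polynomial~\cite{E67}.

\medskip
\noindent\ref{item:lower}
Take $r>0$, unit weights, and distance $2r$ between any two distinct points.
A complete sequence has a single pivot, which receives all the load.
For each $v\in X$, only the sequence $(v)$ is good for $O=\{v\}$.
\end{proof}

We do not know whether a universal list of length $O(n)$ can also be computed deterministically with additions, subtractions, and comparisons alone.

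\appendix

\section{The greedy algorithm on the Rado matroid}\label{sec:greedyRado}

We include the standard implementation of the second phase.
It uses the following form of the augmenting path theorem for matroid intersection; see~\cite[Section~41.2]{S03}.
Let $C$ be a common independent set of two matroids on $X$.
One breadth-first search in the exchange graph of $C$ either yields a common independent set of size $|C|+1$ or shows that none exists.
This graph has $O(n(|C|+1))$ arcs, and the search only needs to know which of the sets $C\cup\{y\}$ and $(C\setminus\{x\})\cup\{y\}$, for $x\in C$ and $y\in X\setminus C$, are independent in each matroid.

\begin{lemma}\label{lem:greedyRado}
For a complete pivot sequence $\sigma$, the sets $J_\sigma$ and $C_\sigma$ can be computed with $O(n\rho^2)$ calls to the independence oracle of $M$ and $O(n^2\rho)$ further elementary operations.
\end{lemma}

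\begin{proof}
Start with $J=C=\emptyset$ and go through the pivots in order of nonincreasing load, adding $t$ to $J$ whenever $J\cup\{t\}$ is independent in $M_\sigma$.
As loads are nonnegative, this yields an independent set of maximum load.
Throughout, $C$ represents $J$.

To test a pivot $t$, note that the balls $B(t',r)$ for $t'\in J\cup\{t\}$ are pairwise disjoint.
Consider the partition matroid whose independent sets contain at most one point from each of these balls and no other points.
The sets representing $J\cup\{t\}$ are exactly the common independent sets of size $|J|+1$ of this matroid and $M$.
Since $C$ is a common independent set of size $|J|\leq\rho$, one search with $O(n\rho)$ operations decides the test and, if it succeeds, provides the new set $C$.
The $O(n\rho)$ oracle answers needed for the search depend only on $C$, so we store them until $C$ changes.
There are at most $n$ tests, and $C$ changes at most $\rho$ times.
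\end{proof}

\end{document}
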